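# A short proof of the large deviation principle for the exploration process of the configuration model

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bhamidi, Budhiraja, Dupuis and Wu proved a sample-path large deviation principle for the exploration process of the configuration model. We give an elementary, self-contained proof. The vanishing jump rates, which are the main difficulty, are handled by deleting from the target path the jumps made near the boundary. The proof needs only convergence of the degree distribution and its mean, and it works in a finer topology.

## 1. The theorem and what is new

### Setting

For each $n$, consider a degree sequence on $n$ vertices with $n_k$ vertices of degree $k\ge1$. Let $(p_k)_{k\ge1}$ be a probability vector. We assume
$$\sum_{k\ge1}kp_k<\infty,\qquad \Delta_n:=\sum_{k\ge1}k\,\Big|\frac{n_k}{n}-p_k\Big|\longrightarrow0. \tag{A}$$
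The hypotheses of [1, 2] are that $n_k/n\to p_k$ for each $k$ and that $\sup_n\sum_k k^{1+\varepsilon}n_k/n<\infty$ for some $\varepsilon>0$. They imply (A), because the sums over $k>K$ are then $O(K^{-\varepsilon})$ uniformly in $n$.

Write $|x|_w=|x_0|+\sum_{k\ge1}k|x_k|$. A *state* is an $x\in\mathbb R\times\mathbb R_+^\infty$ with $|x|_w<\infty$. Put
$$r(x)=x_0^++\sum_{k\ge1}kx_k,\qquad r_0(x)=\frac{x_0^+}{r(x)},\qquad r_k(x)=\frac{kx_k}{r(x)}\quad(k\ge1),$$
with all $r_k(x)=0$ if $r(x)=0$. Directly from these definitions,
$$|r(x)-r(x')|\le|x-x'|_w,\qquad |r_k(x)-r_k(x')|\le \frac{2|x-x'|_w}{r(x)}\quad\text{if }r(x)>0. \tag{1}$$

Fix $T>0$. The exploration process $Z^n=(X^n,Y^n)$ of [1] is the following Markov jump process on $[0,T]$. It starts from $X^n(0)=\frac1n(-1,n_1,n_2,\dots)$ and $Y^n(0)=-\frac1n$. For each $k\ge0$, a *jump of type $k$* occurs at rate $n\,r_k(X^n)$. Such a jump

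- adds $(k-2)/n$ to $Y^n$;
- adds $(k-2)/n$ to $X^n_0$ if $X_0^n\ge0$, and adds $k/n$ if $X^n_0<0$;
- subtracts $1/n$ from $X^n_k$ if $k\ge1$.

Here $nX_0^n+1$ counts active half-edges and $nX_k^n$ counts sleeping vertices of degree $k$. Always $X_0^n\ge-1/n$, and $X_k^n\ge0$ for $k\ge1$.

Let $\ell(x)=x\log x-x+1$. Let
$$\Gamma\psi(t)=\sup_{u\le t}\,\big(\psi(t)-\psi(u)\big),$$
which is the Skorokhod reflection of $\psi$ when $\psi(0)=0$. Let $\mathcal C_T$ be the set of pairs $(\zeta,\psi)$ such that $\psi$ is absolutely continuous, $\psi(0)=0$, $\zeta_0=\Gamma\psi$, and each $\zeta_k$ with $k\ge1$ is absolutely continuous, nonnegative and nonincreasing, with $\zeta_k(0)=p_k$.

The rate function of [1] is $\infty$ off $\mathcal C_T$. On $\mathcal C_T$ it is
$$I_T(\zeta,\psi)=\inf_\varphi\sum_{k\ge0}\int_0^T\!\!\int_0^1\ell(\varphi_k(t,y))\,dy\,dt .$$
The infimum is over measurable $\varphi_k\ge0$ such that
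$$\zeta_k=p_k-b_k\ \ (k\ge1),\qquad \psi=\sum_{k\ge0}(k-2)b_k, \tag{2}$$
where
$$b_k(t)=\int_0^t\!\int_0^{r_k(\zeta(s))}\varphi_k(s,y)\,dy\,ds. \tag{3}$$

Let $\mathcal E=\mathbb D([0,T];\mathbb R^\infty)\times\mathbb D([0,T];\mathbb R)$, with the Borel sets of the Skorokhod topology. Put $\|(x,y)\|=\sup_{t\le T}(|x(t)|_w+|y(t)|)$. The possibly infinite distance $\|z-z'\|$ defines a finer topology on $\mathcal E$, which we call *strong*.

**Theorem.** *Assume (A). The sets $\{I_T\le a\}$, $a<\infty$, are strongly compact. For every Borel set $A\subset\mathcal E$, with strong interior $A^\circ$ and strong closure $\bar A$,*
$$-\inf_{A^\circ}I_T\le\liminf_n\frac1n\log P(Z^n\in A)\le\limsup_n\frac1n\log P(Z^n\in A)\le-\inf_{\bar A}I_T .$$
*In particular, $(X^n,Y^n)$ satisfies the large deviation principle in the Skorokhod topology with good rate function $I_T$.*

### Previous work

The last sentence of the Theorem, under the $(1+\varepsilon)$-moment hypothesis, is due to Bhamidi, Budhiraja, Dupuis and Wu [1, Theorem 2.5]. The published version [2] uses the same method, and I know of no other proof. That proof occupies Sections 4–7 of [1] and has four ingredients:

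1. a variational representation for functionals of Poisson random measures;
2. tightness and identification of limits for controlled reflected stochastic equations;
3. uniqueness for an infinite system of controlled differential equations, after a perturbation of the control [1, Lemma 6.1];
4. a second compactness and limit analysis, for the level sets of $I_T$.

The general theorems for vanishing rates in [3, 4] do not cover this process. They assume finitely many fixed jump vectors and Lipschitz rates. Here there are infinitely many jump types, the jumps change at the boundary, and the rates are discontinuous at $0$.

### What is new

The proof below uses none of the four ingredients and quotes no large deviation theorem. Its probabilistic tools are the density formula for a sequence of jumps, Markov's inequality and the weak law of large numbers.

The new step is Lemma 4. We delete from the target path the jumps of type $k$ made while coordinate $k$ is small. Finitely many types survive, and by monotonicity of $\Gamma$ the surviving jumps keep almost all of their rate. The process can then be compared with finitely many independent Poisson processes with *deterministic* intensities. No differential equation has to be solved, so no uniqueness question arises. The weaker hypothesis (A) and the strong topology require no extra work.

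The other ideas are known. Working with jump counts, or fluxes, follows [3]. Changes of measure for jump processes are classical [5], as is the passage from local to global bounds [6, §§4.1–4.2]. The description by reflection, and the use of $r$ to control the end of the exploration, come from [1].

## 2. Jump counts

Let $\mathcal M$ be the space of sequences $b=(b_k)_{k\ge0}$ of finite Borel measures on $[0,T]$, with the product of the weak topologies. It is metrizable. Neighbourhoods are always taken to be Borel sets.

Write $b_k(t)=b_k([0,t])$, and call $b$ *continuous* if no $b_k$ has an atom. Weak convergence to an atomless measure is equivalent to uniform convergence of distribution functions. Hence the *tubes*
$$\Big\{\beta:\ \sup_{t\le T}|\beta_k(t)-b_k(t)|\le\alpha\ \text{ for all }k\le K\Big\},\qquad \alpha>0,\ K\in\mathbb N,$$
form a neighbourhood base at each continuous $b$.

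Let $B^n_k$ put mass $1/n$ at each jump time of type $k$. Every jump lowers $r(X^n)$ by at least $1/n$. Indeed, if $X_0^n\ge0$, then $X_0^n+\sum kX_k^n$ falls by $2/n$, and taking the positive part of $X_0^n$ restores at most $1/n$. If $X_0^n=-1/n$, the change in $r$ is $(k-1)/n-k/n$. Therefore
$$B_k^n(T)-B_k^n(t)\le r(X^n(t))\qquad\text{for all }k,t. \tag{4}$$
In particular, $B^n$ lies in the compact set
$$\mathcal K=\{b:\ b_k(T)\le C\text{ for all }k\},\qquad C=\sup_nr(X^n(0))<\infty .$$

For $b\in\mathcal M$, define $\Phi(b)=(\zeta,\psi)\in\mathcal E$ by
$$\zeta_k=(p_k-b_k)^+\ \ (k\ge1),\qquad \psi=-2b_0+\sum_{k\ge1}(k-2)(p_k-\zeta_k),\qquad\zeta_0=\Gamma\psi .$$
If $b$ is continuous, then $t\mapsto\zeta(t)$ is $|\cdot|_w$-continuous, by dominated convergence.

Call a finite sequence of jumps *feasible* if, starting from $X^n(0)$, each jump has positive rate in the state produced by the earlier ones.

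**Lemma 1.**

(a) *$\Phi$ is continuous for the strong topology at every continuous $b$.*

(b) *Almost surely $\|Z^n-\Phi(B^n)\|\le\epsilon_n:=4(\Delta_n+1/n)$. More precisely, this bound holds on $[0,t]$ for every jump sequence that is feasible up to time $t$.*

(c) *If $(\zeta,\psi)=\Phi(b)$ and $r(\zeta(\tau))=0$, then $\zeta=0$ on $[\tau,T]$.*

*Proof.* (a) If $\beta\to b$, each $\beta_k(\cdot)$ converges uniformly. The series in $k$ are dominated by $\sum kp_k$, and $\Gamma$ is $2$-Lipschitz in the supremum norm.

(b) Let $(\zeta,\psi)=\Phi(B^n)$. For $k\ge1$ we have $X_k^n=n_k/n-B_k^n\ge0$. So both $|X_k^n-\zeta_k|$ and $|B_k^n-(p_k-\zeta_k)|$ are at most $|n_k/n-p_k|$. This gives
$$\sum_{k\ge1}k|X^n_k-\zeta_k|\le\Delta_n,\qquad|Y^n-\psi|\le\Delta_n+1/n.$$
It remains to show that $|X_0^n-\Gamma Y^n|\le1/n$. The difference $X_0^n-Y^n$ increases by $2/n$ at each jump made from $X_0^n=-1/n$, and is otherwise constant. Hence
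$$X_0^n(t)\ge-1/n+Y^n(t)-Y^n(u)\qquad\text{for all }u\le t.$$
If $u\le t$ lies in the last sojourn of $X_0^n$ at $-1/n$ up to time $t$, then also $X_0^n(t)\le 1/n+Y^n(t)-Y^n(u)$.

(c) For $k\ge1$, $\zeta_k$ vanishes on $[\tau,T]$, so $\psi$ is nonincreasing there. Since $\zeta_0(\tau)=0$, the function $\psi$ is at its running minimum at time $\tau$. It therefore stays at its running minimum. ∎

For finite measures $\beta,\nu$, let $H(\beta|\nu)=\int\ell(d\beta/d\nu)\,d\nu$ if $\beta\ll\nu$, and $H(\beta|\nu)=\infty$ otherwise. Define
$$J(b)=\sum_{k\ge0}H(b_k\,|\,\rho_k\,dt),\qquad\text{where }(\zeta,\psi)=\Phi(b),\quad\rho_k(t)=r_k(\zeta(t)).$$
We keep the notation $\zeta,\psi,\rho_k$ whenever $b$ is given. If $J(b)<\infty$, we write $db_k=g_k\rho_k\,dt$.

**Lemma 2.** *If $J(b)<\infty$, then $b$ is continuous and satisfies (2). Moreover $I_T(z)=\inf\{J(b):\Phi(b)=z\}$, and the infimum is attained when finite.*

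*Proof.* Let $J(b)<\infty$. Each $b_k$ is absolutely continuous. For $k\ge1$, it stops growing if it reaches $p_k$, because $\rho_k=0$ from then on. So (2) holds, and $b$ is determined by $\Phi(b)$. Also $\Phi(b)\in\mathcal C_T$, since $\sum_k|k-2|\,b_k(T)<\infty$. Set $\varphi_k(t,y)=g_k(t)$ for $y<\rho_k(t)$, and $\varphi_k(t,y)=1$ otherwise. This control satisfies (3) and has cost $J(b)$.

Conversely, let $(\zeta,\psi)\in\mathcal C_T$, and let $\varphi$ have finite cost and satisfy (2)–(3). Then $\Phi(b)=(\zeta,\psi)$. The density of $b_k$ with respect to $\rho_k\,dt$ is the average of $\varphi_k(t,\cdot)$ over $[0,\rho_k(t))$. Since $\ell$ is convex and nonnegative, Jensen's inequality shows that $J(b)$ is at most the cost of $\varphi$. ∎

## 3. The local estimate

**Proposition 3.** *Let $b\in\mathcal M$.*

(U) *For every real $a<J(b)$, there is a neighbourhood $U$ of $b$ such that $P(B^n\in U)\le e^{-na}$ for all large $n$.*

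(L) *For every neighbourhood $U$ of $b$, $\ \liminf_n\frac1n\log P(B^n\in U)\ge-J(b)$.*

Call $b$ *regular* if it is continuous and $r(\zeta)>0$ on $[0,T]$. In that case $\min_t r(\zeta(t))>0$ and $\sum_k\rho_k=1$. We first treat regular $b$ and $b$ with an atom. The remaining case is reduced to the regular one in §3.3.

Both bounds use the following formula. Suppose that jumps of type $k$ occur at rate $n\lambda_k(t)$, where $\lambda_k(t)$ is a function of $t$ and of the earlier jumps. Multiplying the successive waiting-time densities shows that the complete list of jump times and types, $(t_1,k_1),\dots,(t_m,k_m)$ with $0<t_1<\dots<t_m\le T$, has density
$$\exp\Big(-n\int_0^T\sum_k\lambda_k(t)\,dt\Big)\prod_{i=1}^m n\lambda_{k_i}(t_i). \tag{5}$$
For the exploration process, $\lambda_k(t)=r_k(X^n(t-))$.

### 3.1 The upper bound

Let $f_k$, $k\ge0$, be continuous functions on $[0,T]$, all but finitely many of them zero. Set
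$$F_n=\sum_k\Big[\int f_k\,dB_k^n-\int_0^T(e^{f_k}-1)\,r_k(X^n)\,dt\Big].$$
By (5), $e^{nF_n}$ is the likelihood ratio obtained by multiplying the rates by $e^{f_k(t)}$. It has mean $1$, so
$$P(F_n>a)\le e^{-na}. \tag{6}$$

*Suppose that some $b_k$ has an atom.* Then $J(b)=\infty$ and (L) is trivial. Given $a$, let $f_k\ge0$ be a tall, narrow spike at the atom, with $\int f_k\,db_k>a+1$ and $\int(e^{f_k}-1)\,dt\le1$. Let the other $f_j$ vanish. Since $r_k\le1$, we have $F_n>a$ whenever $B^n$ lies in $U=\{\beta:\int f_k\,d\beta_k>a+1\}$. So (6) gives (U).

*Suppose that $b$ is regular.* We use the standard inequality
$$H(\beta|\nu)\le\sup_{f\in C[0,T]}\Big[\int f\,d\beta-\int(e^f-1)\,d\nu\Big].$$
To check it, note that bounded Borel $f$ may be allowed, since they are bounded $(\beta+\nu)$-a.e. limits of continuous functions. If $\nu(N)=0<\beta(N)$, take $f=L1_N$. If $\beta\ll\nu$, take $\log(d\beta/d\nu)$ truncated at $\pm L$. Then let $L\to\infty$ and use monotone convergence.

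Given $a<J(b)$, we can therefore choose the $f_k$ so that
$$\sum_k\Big[\int f_k\,db_k-\int_0^T(e^{f_k}-1)\rho_k\,dt\Big]>a.$$
By Lemma 1(a), (b) and by (1), there is a neighbourhood $U$ of $b$ such that, for large $n$, $B^n\in U$ implies $F_n>a$. Again (6) gives (U).

### 3.2 The lower bound for regular $b$

Let $b$ be regular with $J(b)<\infty$. For $0<\delta<1$ put
$$\theta=\sum_{k\ge1}k\min(p_k,\delta),\qquad G_0=\{t:\zeta_0(t)>\sqrt\theta\},\qquad G_k=\{t:\zeta_k(t)>\delta\}\quad(k\ge1).$$
Then $\theta\ge\delta$, and $\theta\downarrow0$ as $\delta\downarrow0$. Only finitely many $G_k$ are nonempty. Let $\tilde b_k=b_k(\,\cdot\cap G_k)$ and $(\tilde\zeta,\tilde\psi)=\Phi(\tilde b)$.

**Lemma 4 (deletion).** *As $\delta\downarrow0$, we have $\tilde b\to b$ and $\sum_k\int_{G_k^c}\rho_k\,dt\to0$. Given $\gamma>0$, for all small enough $\delta$ the following holds for every $k\ge0$ and every state $x$:*
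$$t\in G_k,\quad|x-\tilde\zeta(t)|_w\le\delta^2\quad\Longrightarrow\quad r_k(x)\ge e^{-\gamma}\rho_k(t)>0. \tag{7}$$

*Proof.* The set $G_k$ increases to $\{\rho_k>0\}$, which carries both $b_k$ and $\rho_k\,dt$. Since $\sum_k\rho_k=1$, the two limits follow by dominated convergence.

For $k\ge1$, deletion freezes $\zeta_k$ as soon as it is at most $\delta$. Thus
$$0\le\tilde\zeta_k-\zeta_k\le\min(p_k,\delta).$$
Next,
$$\tilde\psi-\psi=2(b_0-\tilde b_0)-\sum_{k\ge1}(k-2)(\tilde\zeta_k-\zeta_k).$$
The first term is nondecreasing in $t$, and the sum is at most $\theta$ in absolute value. So each increment of $\tilde\psi$ is at least the corresponding increment of $\psi$ minus $2\theta$. By the definition of $\Gamma$,
$$\tilde\zeta_0\ge\zeta_0-2\theta.$$

Now let $k,t,x$ satisfy the hypothesis of (7). For the numerator of $r_k(x)$ we get
$$x_k\ge\zeta_k(t)-\delta^2\ge(1-\delta)\,\zeta_k(t)\qquad\text{if }k\ge1,$$
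$$x_0\ge\zeta_0(t)-3\theta\ge(1-3\sqrt\theta)\,\zeta_0(t)\qquad\text{if }k=0.$$
For the denominator, Lemma 1(a) and regularity give
$$r(x)\le r(\zeta(t))+\|\Phi(\tilde b)-\Phi(b)\|+\delta^2=(1+o(1))\,r(\zeta(t))$$
as $\delta\downarrow0$, uniformly in $t$. This proves (7). ∎

*Proof of (L).* We may assume that $U$ is open. Fix $\gamma>0$. Then fix $\delta$ so small that $\tilde b\in U$, $\sum_k\int_{G_k^c}\rho_k\,dt\le\gamma$, and (7) holds.

Let $u_k=g_k\rho_k1_{G_k}$ be the Lebesgue density of $\tilde b_k$. Let $Q_n$ be the law on jump sequences under which the different types form independent Poisson processes with intensities $nu_k(t)$. Put
$$S_n=\sum_k\int(\gamma+\log g_k)\,dB_k^n,\qquad S=\sum_k\int(\gamma+\log g_k)\,d\tilde b_k,\qquad M=\sum_k\tilde b_k(T).$$
The integrals in $S$ converge absolutely, because $g|\log g|\le\ell(g)+g+1$. Also $M\le1+b_0(T)$.

Under $Q_n$, the jumps are a superposition of $n$ independent samples of $Q_1$. By the weak law of large numbers, $B^n\to\tilde b$ and $S_n\to S$ in probability. By Lemma 1(a), the event
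$$E_n=\big\{B^n\in U,\ \ \|\Phi(B^n)-\Phi(\tilde b)\|\le\delta^2/2,\ \ S_n\le S+\gamma\big\}$$
therefore satisfies $Q_n(E_n)\to1$.

Take $n$ so large that $\epsilon_n\le\delta^2/2$. Consider a sequence $(t_i,k_i)$ in $E_n$ with all $u_{k_i}(t_i)>0$; the latter holds $Q_n$-almost surely and implies $t_i\in G_{k_i}$. We claim that the sequence is feasible, and that the exploration path it generates satisfies
$$r_{k_i}(X^n(t_i-))\ge e^{-\gamma}\rho_{k_i}(t_i)>0\qquad\text{for all }i. \tag{8}$$
Indeed, if the first $i-1$ jumps are feasible, Lemma 1(b) gives $|X^n(t)-\tilde\zeta(t)|_w\le\delta^2$ for $t<t_i$. Letting $t\uparrow t_i$ and applying (7) gives (8) for the $i$th jump. The claim follows by induction.

By (5), (8) and $\sum_kr_k\le1$, the ratio of the $P$-density to the $Q_n$-density at this sequence is at least
$$e^{-n(T-M)}\prod_i\frac{e^{-\gamma}}{g_{k_i}(t_i)}=e^{-n(T-M+S_n)}.$$
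Integrating over $E_n$ gives
$$P(B^n\in U)\ge Q_n(E_n)\,e^{-n(T-M+S+\gamma)}.$$
Since $T=\sum_k\int_0^T\rho_k\,dt$,
$$T-M+S=\sum_k\int_{G_k}\ell(g_k)\rho_k\,dt+\sum_k\int_{G_k^c}\rho_k\,dt+\gamma M\le J(b)+\gamma\,(2+b_0(T)).$$
Let $n\to\infty$ and then $\gamma\downarrow0$. ∎

### 3.3 Paths that reach zero

It remains to treat continuous $b$ for which $r(\zeta)$ has a first zero $\tau\in(0,T]$. By Lemma 1(c), every $\rho_k$ vanishes on $[\tau,T]$.

*Suppose that $b_k(T)>b_k(\tau)$ for some $k$.* Then $J(b)=\infty$ and (L) is trivial. By Lemma 1(a), (b), for a small enough tube $U$ and large $n$, the event $B^n\in U$ would imply
$$B_k^n(T)-B_k^n(\tau)>r(X^n(\tau)).$$
By (4) this event has probability zero, which gives (U).

*Suppose that every $b_k(\cdot)$ is constant on $[\tau,T]$.* For $0<s<\tau$, the restriction $b|_s$ to $[0,s]$ is regular for the time horizon $s$. So (U) and (L) hold for $B^n|_s$ at $b|_s$. By monotone convergence, its cost $J_s$ increases to $J(b)$ as $s\uparrow\tau$.

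For (U), choose $s$ with $J_s>a$, and a tube around $b|_s$ on which (U) holds. The tube around $b$ with the same $\alpha$ and $K$ has no larger probability.

For (L), let $U$ contain the tube with parameters $2\alpha$ and $K$. Choose $s<\tau$ such that $r(\zeta(s))<\alpha$ and $b_k(T)-b_k(s)<\alpha$ for $k\le K$. By Lemma 1(a), (b), there is a neighbourhood $V$ of $b|_s$ such that, for large $n$, $B^n|_s\in V$ implies
$$\max_{k\le K}\,\sup_{t\le s}|B^n_k(t)-b_k(t)|\le\alpha\qquad\text{and}\qquad r(X^n(s))<\alpha.$$
By (4), each $B_k^n$ then grows by less than $\alpha$ after time $s$. Hence $B^n\in U$, whatever the later jumps are. Thus
$$\liminf_n\frac1n\log P(B^n\in U)\ge-J_s\ge-J(b).$$
This completes the proof of Proposition 3. ∎

## 4. Proof of the Theorem

**Compact level sets.** The complement of $\mathcal K$ is open and is never visited by $B^n$. So (L) forces $J=\infty$ there. If $J(b)>a'>a$, then (U) gives an open set $U\ni b$ with $P(B^n\in U)\le e^{-na'}$ for large $n$. By (L), $J\ge a'$ throughout $U$.

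Hence $\{J\le a\}$ is a closed subset of $\mathcal K$, and is compact. By Lemmas 2 and 1(a), the set $\{I_T\le a\}=\Phi(\{J\le a\})$ is strongly compact.

**Lower bound.** Let $J(b)<\infty$ and $\Phi(b)\in A^\circ$. By Lemma 1(a), (b), there is a neighbourhood $U$ of $b$ such that, for large $n$, $B^n\in U$ implies $Z^n\in A$. So (L) gives
$$\liminf_n\frac1n\log P(Z^n\in A)\ge-J(b).$$
Optimize over $b$ and use Lemma 2.

**Upper bound.** Let $a<\inf_{\bar A}I_T$. We claim that each $b\in\mathcal K$ has a neighbourhood $U_b$ such that
$$P(B^n\in U_b,\ Z^n\in A)\le e^{-na}\qquad\text{for large }n.$$
If $J(b)>a$, this follows from (U). If $J(b)\le a$, then $\Phi(b)\notin\bar A$ by Lemma 2. In that case Lemma 1(a), (b) shows that the probability is zero for small $U_b$ and large $n$.

Finitely many of the $U_b$ cover $\mathcal K$. Therefore $\limsup_n\frac1n\log P(Z^n\in A)\le-a$. Let $a\uparrow\inf_{\bar A}I_T$. ∎
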